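\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
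\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\hX{\widehat X}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\charK}{char}

\begin{document}

\title{Algebraization and cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a closed subscheme of an $n$-dimensional projective variety $X$.
We prove that if $\cd(X\setminus Y)<n-1$, then every formal rational function
along $Y$ is rational. This establishes a statement of Speiser from 1980 whose
published proof is incorrect. We also show that $Y$ is $G2$ exactly when the
spaces of formal sections of the powers of an ample line bundle are finite
dimensional, and that formal subschemes whose associated components have dimension
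at least $\cd(X\setminus Y)+2$ are algebraic. The results hold in all
characteristics, with no assumption on singularities or normal bundles.
\end{abstract}

\maketitle

\section{Introduction}

Lefschetz theory in Grothendieck's sense asks how much of a projective variety $X$
can be recovered from its formal completion $\hX$ along a closed subscheme $Y$.
For the cohomology of vector bundles on a smooth $X$, Hartshorne \cite{Har68,Har70}
showed that the answer is governed by the coherent cohomological dimension
$\cd(X\setminus Y)$. This theory applies to sheaves that are known beforehand to be
algebraic. It does not reach formal subschemes, nor formal rational functions, whose
poles may lie along transcendental divisors. Following Hironaka and Matsumura
\cite{HM68}, one calls $Y$ \emph{$G3$} if the ring $K(\hX)$ of formal rational
functions equals $K(X)$, and \emph{$G2$} if it is finite over $K(X)$.

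For $X$ smooth of dimension $n$, Speiser \cite{Spe73} proved that the inequality
$\cd(X\setminus Y)<n-1$ implies $G3$, provided that $Y$ is $G2$. In \cite{Spe80} he
asserted that the proviso can be dropped. De Fernex and Lau \cite[Section~3]{dFL}
observed that his argument is incorrect. They recovered the part of the assertion
saying that $K(X)$ is algebraically closed in $K(\hX)$, and based on it their
Grothendieck--Lefschetz theorem for ample subvarieties. The existence of
transcendental functions was not ruled out. We settle the problem, for arbitrary
singularities. The ground field $k$ is algebraically closed of any characteristic.

\begin{introtheorem}[cf.\ Theorem~\ref{th:G3}]\label{A}
Let $X$ be an $n$-dimensional projective variety and $Y\subset X$ a closed subscheme.
If $\cd(X\setminus Y)<n-1$, then $Y$ is $G3$ in $X$.
\end{introtheorem}

This comes from a cohomological characterization of the condition $G2$.

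\begin{introtheorem}[cf.\ Theorem~\ref{th:G2}]\label{B}
A nonempty closed subscheme $Y$ of a projective variety $X$ is $G2$ if and only if
$H^0(\hX,\O_{\hX}(m))$ is finite dimensional for every $m$.
\end{introtheorem}

No bound on the growth of these dimensions is required, and nothing is assumed
about formal line bundles that are not algebraic.

Our second main result is a formal version of Chow's theorem.

\begin{introtheorem}[cf.\ Theorem~\ref{th:sub}]\label{C}
Let $X$ be a projective scheme, $Y\subset X$ a closed subscheme, and $\cF$ a coherent
sheaf on $X$. Let $\cN\subset\widehat\cF$ be a coherent subsheaf such that all associated
components of $\widehat\cF/\cN$ have dimension $\ge\cd(X\setminus Y)+2$. Then $\cN$ is
the completion of a coherent subsheaf of $\cF$.

In particular, a closed formal subscheme of $\hX$ whose associated components have
dimension $\ge\cd(X\setminus Y)+2$ is the completion of a closed subscheme of $X$.
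\end{introtheorem}

The bound is sharp (Example~\ref{eg:sharp}). The closest precedent is the work of
Faltings on formal functions and formal subsheaves \cite{Fal80a,Fal80b}. It gives, for
instance, the conclusion of Theorem~\ref{A} when $Y$ is cut out by $t\le n-1$ hyperplanes
(see \cite{BdPN07}). In that case $\cd(X\setminus Y)\le t-1$. Our theorems show that, in the
projective setting, the cohomological dimension can take the place of the number of equations.

We list three applications. The first completes Speiser's criterion.

\begin{introcorollary}[cf.\ Corollary~\ref{cor:Speiser}]
If $X$ is smooth, then $\cd(X\setminus Y)<n-1$ if and only if $Y$ is $G3$ and meets
every prime divisor of $X$.
\end{introcorollary}

\begin{introcorollary}[cf.\ Corollary~\ref{cor:preimage}]
If $f\colon V\to X$ is a morphism of projective varieties and
$\dim f(V)\ge\cd(X\setminus Y)+2$, then $f^{-1}(Y)$ is $G3$ in $V$.
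\end{introcorollary}

\begin{introcorollary}[cf.\ Corollary~\ref{cor:div}]
If $X$ is smooth and $\cd(X\setminus Y)<n-2$, then $X$ and $\hX$ have the same effective
Cartier divisors. Every line bundle on $\hX$ with a nonzero section is algebraic.
\end{introcorollary}

The key to Theorem~\ref{B} is a gap principle (Theorem~\ref{th:gap}): a section of $\O(m)$
on the $j$-th infinitesimal neighborhood of a divisor cannot have order $\alpha$ with
$m\ll\alpha\ll j$. Finite dimensionality gives a statement of this kind only for fixed $m$.
In characteristic $p$, Frobenius carries it to degrees of size $p,p^2,\dots$. In
characteristic zero this is not enough, since a given section can be reduced only modulo
primes much larger than $m$ and $j$. We bridge the two scales with integrals
$\int_0^sG(z)\,dz$. If the polynomial $G$ vanishes to high order near $z=s$, then the
integral is determined to much higher precision than $s$ is. Theorem~\ref{C} uses the same
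device, with the interval replaced by a cube transverse to the formal subscheme.

Two ingredients are borrowed. Auxiliary polynomials are found by Siegel's counting method,
as in \cite{And63,Har68,Bos01}. The combination of Frobenius with Castelnuovo--Mumford
regularity follows Arapura \cite{Ara04} and Totaro \cite{Tot13}.

\section{Formal completions and related properties}\label{s:prelim}

Varieties are integral, and $\O(1)$ denotes a very ample line bundle. We write $\cK$ for the
sheaf of total rings of fractions of $\O_{\hX}$, so that $K(\hX)=H^0(\hX,\cK)$. All our
statements are trivial if $X\setminus Y$ is empty, and we disregard this case.

\begin{definition}
A nonempty closed subscheme $Y$ of a variety $X$ is $G2$ if $\dim_{K(X)}K(\hX)<\infty$,
and $G3$ if this dimension is $1$.
\end{definition}

These conditions have been verified using the homogeneity of $X$ \cite{HM68,BH82}, the
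positivity of the normal bundle \cite{Har68,Ott12,Hal19}, or the number of equations of $Y$
\cite{Fal80a}; see \cite{Bad04} for a survey. Recently, Fan \cite{Fan25} showed that
Grothendieck's condition $\Lef(X,Y)$ implies a weak form of $G3$, relative to an ample line
bundle. We need the following result of Hironaka and Matsumura.

\begin{theorem}[{\cite[Theorem~2.7]{HM68}}]\label{th:HM}
Let $f\colon V\to X$ be a proper surjective morphism of varieties, and complete $V$ along
$f^{-1}(Y)$. Then $K(\widehat V)$ is the total ring of fractions of $K(V)\otimes_{K(X)}K(\hX)$.
\end{theorem}

If $\Spf B$ is an affine open subset of $\hX$, then $B$ is excellent \cite{Val75}, and it is a
quotient of a regular ring whose maximal ideals have the same height. Consequently,
reducedness and normality pass from $X$ to $\hX$, and radicals, integral closures and
dimensions of components are compatible with restriction to open subsets. The
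\emph{associated components} of a coherent sheaf on $\hX$ are the schemes $\Spec B/\mathfrak p$,
where $\mathfrak p$ is an associated prime of its module of sections on some $\Spf B$.

After a blow-up, $Y$ will become an effective Cartier divisor $E$. We write $e$ for a local
equation of $E$, and $e^j\cM$ for $\O(-jE)\cdot\cM$. Fix $c_0\ge1$ such that both
$\O(c_0)(\pm E)$ are globally generated. Our dimension counts compare the following estimate
with the fact that, on an $n$-dimensional projective variety, the forms of degree $m$ in $n+1$
general linear forms span a space of dimension $\ge m^n/n!$.

\begin{lemma}\label{l:count}
If $\cG$ is a coherent sheaf on $E$, then $h^0(\cG(m')(-iE))\le h^0(\cG(m+c_0j))$ for $m'\le m$
and $0\le i\le j$. If $\cM$ is a coherent sheaf on $\hX$ on which $e$ is a nonzerodivisor, then
\[
h^0\big((\cM/e^j\cM)(m)\big)\le j\cdot h^0\big((\cM/e\cM)(m+c_0j)\big).
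\]
\end{lemma}

\begin{proof}
General sections of $\O(c_0)(E)$ and of $\O(1)$ are nonzerodivisors on $\cG$. The second
assertion follows from the first by filtering by powers of $e$.
\end{proof}

If $\charK k=0$, any finite collection of data has a model over a finitely generated subring
$A\subset k$. A \emph{reduction modulo $p$} is a geometric fiber of the model in characteristic
$p$; it exists for all large $p$, and we denote it by the same letters. We enlarge $A$ whenever
needed. Reductions then preserve integrality, normality, dualizing sheaves, irreducible
components with their dimensions and multiplicities, the Hilbert functions of finitely many
sheaves, and the ranks of finitely many maps between cohomology groups. Serre vanishing for a
given sheaf holds with a bound independent of the reduction.

We will use twice the following consequence of Cauchy's determinant formula:
\begin{equation}\label{eq:Cauchy}
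\Big(\frac1{l+i+1}\Big)_{l_0\le l\le l_0+D,\ 0\le i\le D}
\ \text{ is invertible modulo $p$ if $l_0\ge0$ and $l_0+2D+1<p$.}
\end{equation}

\section{Formal rational functions}

We begin with a normal projective variety $X$ of dimension $n$ and degree $\Delta$, with
dualizing sheaf $\omega$, completed along a nonzero effective Cartier divisor $E$. For each
component $E_\iota$ of $E$ put $v_\iota=\ord_{E_\iota}/\ord_{E_\iota}(E)$, and let
$v=\min_\iota v_\iota$. The restrictions of $\O(m)$ and $\omega(m)$ to $jE$ have no embedded
points. Hence a nonzero section $s$ of either has a well-defined order $v(s)<j$, and for an
integer $a\le j$ it vanishes on $aE$ if and only if $v(s)\ge a$. Taking degrees of divisors gives
\begin{equation}\label{eq:Liouville}
v_\iota(P)\le\Delta m\qquad\text{for }0\ne P\in H^0(X,\O(m)).
\end{equation}

\begin{theorem}\label{th:gap}
Assume that $H^0(\hX,\widehat\omega(n+2))$ is finite dimensional. Then there is an integer $C\ge2$
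such that, for all $m,j\ge1$, no nonzero section $s\in H^0(jE,\O(m))$ satisfies
\[
Cm\le v(s)\le j/C .
\]
\end{theorem}

\begin{proof}
The spaces $W_i=H^0(\omega(n+2)|_{iE})$ are finite dimensional, and so is their inverse limit
$W$. Thus $W$ injects into $W_a$ for some $a\ge1$. Given $b\ge a$, the Mittag-Leffler property
provides $c\ge b$ such that $W_c$ and $W$ have the same image in $W_b$. Therefore
\begin{equation}\label{eq:abc}
\text{a section of $\omega(n+2)|_{cE}$ that vanishes on $aE$ vanishes on $bE$.}
\end{equation}
We will choose $b$, then $c$, then $C$. Suppose that $s$ satisfies the inequalities in the
statement, and put $\alpha=v(s)$.

If $\charK k=p>0$, take $b=pa$, and let $q$ be the largest power of $p$ with $qa\le\alpha$.
Then $q>Cm/(pa)$ and $qc\le cj/C$. For $C$ large, Lemma~\ref{l:Frob} below applies to
$s|_{qcE}$ and gives $\alpha\ge qpa$. This contradicts the choice of $q$.

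Assume now that $\charK k=0$. Take $b=3a+\Delta+1$ and $C>8a$. Reduce $X$, $E$ and $s$ modulo a
prime $p$ that is large compared with all the numbers introduced so far, preserving
\eqref{eq:abc} and $v(s)=\alpha$. The rest of the proof takes place on this reduction. Set
\[
D=\lceil pa/\alpha\rceil,\qquad M=\lfloor p/2\rfloor,\qquad r=\lceil pc/j\rceil .
\]
Since $\alpha>8am$, we have $M-Dm\ge p/4$, $\,M+(2D+1)m\le p$, and $3D+1<p$.

\emph{Step 1: an auxiliary polynomial.}
Let $z$ be the tautological section on the total space of $\O(m)$. The graph of $s$ is a closed
subscheme of this space, with ideal $\fa=(z-\tilde s,e^j)$, where $\tilde s$ is any local lift of
$s$ to $X$. We look for a nonzero polynomial
\[
G(z)=\sum_{i=0}^DG_iz^i,\qquad G_i\in H^0(X,\O(M-im)),
\]
that is a section of $\fa^r(M)$. There are at least $(pa/\alpha)(p/4)^n/n!$ unknowns. The ideal
$\fa$ is locally generated by a regular sequence, and $\fa/\fa^2$ is an extension of $\O_{jE}(-m)$
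by $\O_{jE}(-jE)$. So $\O/\fa^r$ has a filtration with at most $r\cdot rj$ quotients, each of the
form $\O_E(-\nu m)(-iE)$ with $\nu\ge0$ and $0\le i<rj\le 2pc$. By Lemma~\ref{l:count}, the
number of linear conditions is at most $C_1p^{n+1}/j$, where $C_1$ depends only on $c$ and on the
original polarized pair $(X,E)$. As $j\ge C\alpha$, a solution exists if $C>4^nn!\,C_1$.

\emph{Step 2: integration.}
For $D\le l\le2D$ consider the local sections
\[
s_l=\int_0^{\tilde s}z^lG(z)\,dz=\sum_{i=0}^D\frac{G_i\,\tilde s^{\,l+i+1}}{l+i+1}
\]
of $\O(M+(l+1)m)$. The integrands have degree $<p-1$, so the usual rules of integration hold.
Write $z^lG=\sum_\nu g_\nu(z-\tilde s)^\nu$. Since $G\in\fa^r$, the coefficient $g_\nu$ is divisible
by $e^{j(r-\nu)}$ for $\nu<r$. Replacing $\tilde s$ with another lift $\tilde s'$ changes $s_l$ by
\[
\sum_\nu g_\nu\,\frac{(\tilde s'-\tilde s)^{\nu+1}}{\nu+1}\in(e^{jr})\subset(e^{pc}).
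\]
Thus $s_l$ defines a global section on $pcE$. Its degree is at most $p$ and its order is at least
$D\alpha\ge pa$. By Lemma~\ref{l:Frob} with $q=p$, it vanishes on $pbE$.

\emph{Step 3: conclusion.}
Choose $\iota$ with $v_\iota(s)=\alpha$, and a lift $\tilde s$ at the generic point of $E_\iota$.
By Step 2,
\[
v_\iota\Big(\sum_{i=0}^D\frac{G_i\,\tilde s^{\,i}}{l+i+1}\Big)\ge pb-(2D+1)\alpha
\qquad\text{for }D\le l\le2D .
\]
By \eqref{eq:Cauchy}, each $G_i\tilde s^{\,i}$ satisfies the same bound. Hence
\[
v_\iota(G_i)\ge pb-(3D+1)\alpha\ge p(\Delta+1)-4\alpha>p\Delta .
\]
Now \eqref{eq:Liouville} forces $G=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:Frob}
Suppose that $\charK k=p>0$ and that \eqref{eq:abc} holds. Let $q$ be a power of $p$ such that
$H^i(\omega(t))=0$ for $i>0$ and $t\ge q$. If $m\le q$, then a section of $\O(m)$ on $qcE$ that
vanishes on $qaE$ vanishes on $qbE$.
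\end{lemma}

\begin{proof}
Let $F$ be the $q$-th power Frobenius of $X$ and $\cG=F_*\O(m)$. We view the section as a section
$s$ of $\cG|_{cE}$ vanishing on $aE$. Duality for $F$ gives
\[
\mathcal{H}om(\cG,\omega(n+2))\cong F_*\big(\omega(q(n+2)-m)\big).
\]
This sheaf is $0$-regular, since $q(n+2-i)-m\ge q$ for $i\le n$, so it is globally generated.
If $s$ does not vanish on $bE$, then it does not vanish there at some generic point of $E$,
where $\cG$ is free. Hence $\phi(s)|_{bE}\ne0$ for some $\phi\colon\cG\to\omega(n+2)$.
This contradicts \eqref{eq:abc}.
\end{proof}

\begin{theorem}\label{th:G2}
A nonempty closed subscheme $Y$ of a projective variety $X$ is $G2$ if and only if
$H^0(\hX,\O_{\hX}(m))$ is finite dimensional for every $m$.
\end{theorem}

\begin{proof}
A torsion-free coherent sheaf embeds in some $\O(m)^{\oplus N}$. So the second condition says that
all such sheaves have finite dimensional spaces of formal sections. By the theorem on formal
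functions, it is unchanged on passing to the normalized blow-up along $Y$. So is the first
condition, by Theorem~\ref{th:HM}. Treating the connected components separately, we may assume
that $X$ is normal and $Y=E$ is a connected Cartier divisor. Then $K(\hX)$ is a field. The local
ring of $\hX$ at the generic point of $E_\iota$ is a discrete valuation ring, which extends
$v_\iota$ to $K(\hX)$.

Assume finite dimensionality, and let $C$ be given by Theorem~\ref{th:gap}. Let
$f_1,\dots,f_N\in K(\hX)$ be linearly independent over $K(X)$. We must bound $N$. After multiplying
by a rational function, we have $v(f_i)\ge0$ for all $i$. The coherent sheaf
$\cM=\O_{\hX}+\sum\O_{\hX}f_i\subset\cK$ then equals $\O_{\hX}$ at the generic points of $E$. Since
$jE$ has no embedded points,
\begin{equation}\label{eq:cap}
\O_{\hX}\cap e^j\cM=e^j\O_{\hX}\qquad\text{for all }j .
\end{equation}
The Hilbert polynomials of $\cM/e\cM$ and $\O_E$ have the same leading term. By
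Lemma~\ref{l:count}, there is a constant $C_2$, independent of the $f_i$, such that
$h^0((\cM/e^{2Cm}\cM)(m))\le C_2m^n$ for $m\gg0$. Suppose that $N>n!\,C_2$. Then for every large
$m$ there are $P_i\in H^0(X,\O(m))$ such that
\[
g=\sum P_if_i\ne0\qquad\text{and}\qquad\alpha:=v(g)\ge2Cm .
\]

We now clear the poles of $g$ to finite order. Put $j=\lceil2C\alpha\rceil$ and
$m'=\lfloor\alpha/(2C+\Delta)\rfloor$. Let $\fd\subset\O_{\hX}$ be the annihilator of $\cM/\O_{\hX}$.
By \eqref{eq:cap}, $e$ is a nonzerodivisor modulo $\fd$. The support of $\O_{\hX}/(\fd,e)$ has
dimension $\le n-2$. So Lemma~\ref{l:count} gives
\[
h^0\big((\O_{\hX}/(\fd,e^j))(m')\big)=O(\alpha^{n-1})\qquad\text{as }m\to\infty .
\]
For $m\gg0$ there is therefore a nonzero $P\in H^0(X,\O(m'))$ lying in $(\fd,e^j)$. Locally,
$Pg\in\O_{\hX}+e^j\cM$. By \eqref{eq:cap}, $Pg$ determines a section $s\in H^0(jE,\O(m+m'))$.
Using \eqref{eq:Liouville} we find
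\[
C(m+m')\le\alpha\le v(s)\le\alpha+\Delta m'\le2\alpha\le j/C .
\]
This contradicts Theorem~\ref{th:gap}. Hence $N\le n!\,C_2$, and $Y$ is $G2$.

Conversely, assume that $Y$ is $G2$. Then $v_1$ corresponds to a prime divisor on the
normalization of $X$ in $K(\hX)$. Fix a projective embedding of this normalization, and let $h(g)$
be the degree of the polar divisor of $g\in K(\hX)$. We have $v_1(g-g')\le h(g)+h(g')$ for $g\ne g'$.
View $H^0(\hX,\O_{\hX}(m))$ as a subspace of $K(\hX)$, using a section of $\O(m)$ that vanishes on no
$E_\iota$. If it is infinite dimensional, it has nonzero elements of arbitrarily large order. Choose
such elements $s_1,s_2,\dots$, with partial sums $\sigma_l$, so that
$v(s_{l+1})>v_1(s_l)+h(\sigma_l)+l$. The series converges to a formal section $\sigma$, and
\[
h(\sigma_l)+l<v_1(s_{l+1})=v_1(\sigma-\sigma_l)\le h(\sigma)+h(\sigma_l)
\]
for all $l$, which is absurd.
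\end{proof}

\begin{theorem}\label{th:G3}
Let $X$ be an $n$-dimensional projective variety and $Y\subset X$ a closed subscheme with
$\cd(X\setminus Y)<n-1$. Then $Y$ is $G3$ in $X$.
\end{theorem}

\begin{proof}
Passing to the normalized blow-up replaces $X\setminus Y$ with a finite cover, so we may assume
that $X$ is normal and $Y=E$ is a Cartier divisor. Let $\cG_j=(\O(jE)/\O)(-m)$. Since $\omega$ is the
lowest cohomology sheaf of the dualizing complex, duality gives compatible injections
\[
H^0(\omega(m)|_{jE})=\operatorname{Ext}^1(\cG_j,\omega)\hookrightarrow H^{n-1}(\cG_j)^* .
\]
As $H^{n-1}(X\setminus E,\O(-m))=0$, the direct limit of the $H^{n-1}(\cG_j)$ injects into
$H^n(X,\O(-m))=H^0(X,\omega(m))^*$. Comparing dimensions, we obtain
\begin{equation}\label{eq:Lef}
H^0(\hX,\widehat\omega(m))=H^0(X,\omega(m))\qquad\text{for all }m .
\end{equation}
Each $\O(m)$ embeds in some $\omega(m')$, so $Y$ is $G2$ by Theorem~\ref{th:G2}.

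One can now conclude with \cite[Proposition~3.2]{dFL}, or directly as follows. Any $f\in K(\hX)$
satisfies an equation $P_Nf^N+\dots+P_0=0$ with $P_i\in H^0(X,\O(m))$ and $P_N\ne0$. Since $\hX$ is
normal, $P_Nf$ is a section of $\O_{\hX}(m)$. Its product with a nonzero section of a twist of
$\omega$ is algebraic by \eqref{eq:Lef}. Thus $f\in K(X)$.
\end{proof}

\begin{remark}
The same argument shows that if $X$ is normal and all sections of the sheaves $\O_{\hX}(m)$ come
from $X$, then $Y$ is $G3$. In particular, $\Lef(X,Y)$ implies $G3$ on normal projective varieties.
\end{remark}

\section{Formal subschemes and subsheaves}

\begin{theorem}\label{th:sub}
Let $X$ be a projective scheme, $Y\subset X$ a closed subscheme, $\cF$ a coherent sheaf on $X$, and
$\cN\subset\widehat\cF$ a coherent subsheaf. If all associated components of $\cM=\widehat\cF/\cN$ have
dimension $\ge\cd(X\setminus Y)+2$, then $\cN$ is the completion of a coherent subsheaf of $\cF$.
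\end{theorem}

We deduce this from Theorem~\ref{th:G3} and the following statement about Zariski dense formal
subschemes.

\begin{proposition}\label{p:dense}
Let $X$ be an $n$-dimensional projective variety and $Z\subset\hX$ a nonempty reduced closed formal
subscheme of pure dimension $d\ge\cd(X\setminus Y)+2$. If $\O_Z$ is torsion-free over $\O_X$, then $d=n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
We first make a claim. Let $V\subset X$ be a subvariety, and let $\cM'\subset\cM$ be a coherent
$\O_{\widehat V}$-module of dimension $<\dim V$. Then $\cM'$ is killed by a nonzero ideal of $\O_V$.

This is clear if $V$ lies in the support of $Y$. In general, by Noetherianity, the $\O_V$-torsion of
$\cM'$ is the subsheaf killed by a single nonzero ideal $\fc$. The quotient by the torsion embeds in
$\mathcal{H}om(\fc,\cM')$, so its associated components are among those of $\cM$. If it were nonzero,
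the reduced union of the top-dimensional components of its support would contradict
Proposition~\ref{p:dense} for $V$. The claim follows.

Divide $\cF$ by the largest coherent subsheaf whose completion lies in $\cN$. Then no nonzero subsheaf
of $\cF$ has completion in $\cN$, and we must show that $\cN=0$. Otherwise, choose an associated
component of $\cN$. By flatness, it is a component of $\widehat V$ for an associated subvariety $V$ of
$\cF$. Choose a subsheaf $\cG\cong\O_V(-m)^{\oplus N}$ of $\cF$ whose stalk at the generic point of $V$
is the socle of the stalk of $\cF$. Since $\widehat V$ is reduced, $\widehat\cG$ is the socle of
$\widehat\cF$ at the generic point of our component. Hence $\cN\cap\widehat\cG$ is nonzero there.

Since $\widehat\cG\not\subset\cN$, we have $\dim V\ge\cd(X\setminus Y)+2$, and so $K(\widehat V)=K(V)$ by
Theorem~\ref{th:G3}. Locally, the ring of fractions of $\widehat V$ is a product of fields, and
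$(\cN\cap\widehat\cG)\otimes\cK\subset\cK^{\oplus N}$ is the row space of a unique $N\times N$ matrix that
is in reduced echelon form over each factor. These matrices glue, so their entries lie in $K(V)$.
Thus there is a nonzero coherent $\cG'\subset\cG$ with
$\widehat{\cG'}\otimes\cK=(\cN\cap\widehat\cG)\otimes\cK$. The image of $\widehat{\cG'}$ in $\cM$ has
dimension $<\dim V$. By the claim, it is killed by a nonzero ideal $\fc\subset\O_V$. Then $\fc\cG'$ is a
nonzero subsheaf of $\cF$ with completion in $\cN$, a contradiction.
\end{proof}

The rest of the section proves Proposition~\ref{p:dense}. We argue by contradiction and assume that
$2\le d<n$.

We may blow up ideals cosupported in $Y$ and replace $Z$ with its strict transform. Over an affine
open set $\Spf B\subset Z$, this is the completion of the blow-up of $\Spec B$, so the hypotheses are
preserved. First make $Y=E$ a Cartier divisor. Next, let $\widetilde\O$ be the integral closure of
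$\O_Z$ in $\O_Z[1/e]$. For $N\gg0$, the sheaf $e^N\widetilde\O$ is an open ideal of $\O_Z$, and its
blow-up is $\Spf\widetilde\O$. After blowing up its preimage in $\O_X$, we may assume that $\O_Z$ is
integrally closed in $\O_Z[1/e]$. Then the projective schemes $Z_j=Z\cap jE$ have pure dimension $d-1$
and no embedded points, and $Z$ is regular at their generic points. We now fix $\O(1)$.

We need three lemmas. The first is the only place where cohomological dimension enters.

\begin{lemma}\label{l:uniform}
For every $b\ge0$ there is $c(b)>b$ such that $H^i(\cG(bE))\to H^i(\cG(c(b)E))$ is zero for all
$i\ge d-1$ and all $(n+3)$-regular coherent sheaves $\cG$ on $X$. If $\charK k=0$, then $c(b)$ can be
chosen to work on the reductions of $X$ as well.
\end{lemma}

\begin{proof}
We prove this for $\rho$-regular sheaves, with a constant depending on $\rho$, by descending induction
on $i$. It is trivial for $i>n$. The kernel $\cG'$ of the surjection
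$H^0(\cG(\rho))\otimes\O(-\rho)\to\cG$ is $(\rho+\max\{1,\operatorname{reg}\O_X\})$-regular. By induction,
$H^{i+1}(\cG'(bE))\to H^{i+1}(\cG'(b'E))$ is zero for some $b'$ independent of $\cG$. So the image of
$H^i(\cG(bE))$ in $H^i(\cG(b'E))$ comes from copies of $H^i(\O(-\rho)(b'E))$. This space maps to zero in
$H^i(\O(-\rho)(b''E))$ for $b''\gg0$, because $H^i(X\setminus E,\O(-\rho))=0$. The argument uses only the
regularity of $\O_X$ and the vanishing of finitely many maps, and both persist on reductions.
\end{proof}

\begin{lemma}\label{l:base}
Fix $\varepsilon>0$. For an integer $\alpha$, let $m=\lfloor\varepsilon\alpha\rfloor$, and let
$\fb\subset\O_X$ be the ideal generated by the sections of $\O(m)$ that vanish on $Z_\alpha$. There is an
integer $N$ such that the following hold for all large $\alpha$.
\begin{enumerate}
\item $\dim V(\fb)\le d$, and $e^N\in\fb$ at the generic point of each $d$-dimensional component of
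$V(\fb)$ contained in $E$.
\item There is $t_0$, depending on $\alpha$, such that $H^i((\O/\fb^l)(t))=0$ for $i>0$, $l\ge1$ and
$t\ge lm+t_0$.
\end{enumerate}
If $\charK k=0$ and $\alpha$ is fixed, both properties hold on reductions, with the same $N$ and $t_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:count}, the image of $H^0(\O(m))$ in $H^0((\O/\fb)(m))$ has dimension $O(\alpha^d)$.
Hence $\dim V(\fb)\le d$ for large $\alpha$. Let $T\subset E$ be a $d$-dimensional component of $V(\fb)$,
and suppose that $e^N\notin\fb$ at its generic point. Choose a section $e_0$ of $\O(c_0)(-E)$ generating
it at that point. For $i\le\min\{N,m/2c_0\}$, multiply $e_0^i$ by forms of degree $m-ic_0$ that are
linearly independent on $T$. All these products are independent modulo $\fb$, as one sees from the
least $i$ occurring in a relation. So $\min\{N,m/2c_0\}\cdot(m/2)^d=O(\alpha^d)$, which bounds $N$.
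This proves (1), a property that spreads out.

The algebra $\bigoplus_l(\fb^l/\fb^{l+1})(lm)$ is a quotient of a polynomial algebra over $\O_X$, hence a
coherent sheaf on the product of $X$ with an affine space. Relative Serre vanishing gives (2). In
characteristic zero we apply this over $A$. By generic flatness, we may assume that the algebra is flat
over $A$, and then the vanishing passes to the fibers.
\end{proof}

In the third lemma, $q$ is a sufficiently large power of $p$ if $\charK k=p>0$. If $\charK k=0$, then
$q=p$ is a sufficiently large prime, and the conclusion holds on some reduction modulo $p$ of any
sufficiently large model.

\begin{lemma}\label{l:functional}
Let $a\ge1$ and $c\ge a+3$ be integers. There are a linear projection
$\pi\colon X\dashrightarrow P=\P^{d-1}$, defined and finite on $Z_1$, and arbitrarily large integers
$\alpha$ with the following property. Given an ideal $\fb\subset\cI_{Z_\alpha}$, put
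$l=\lceil qc/\alpha\rceil$ and
\[
\cQ=\O(qcE)\otimes\O_X\big/\big(\fb^l+\cI_{Z_1}^{\,qc}+\O(-q(c-a)E)\big).
\]
Then there is an $\O_P$-linear map $\lambda\colon\pi_*\cQ\to\O_P(q)$ that is nonzero on the image of
$\O(q(a+2)E)$.
\end{lemma}

We postpone the proof and first derive the contradiction.

\begin{proof}[Proof of Proposition~\ref{p:dense}]
With the notation of Lemma~\ref{l:uniform}, put $a=c(0)$ and $c=c(a+3)$. Apply Lemma~\ref{l:base} with
$\varepsilon=1/2c$ and a large $\alpha\ge2cN$ given by Lemma~\ref{l:functional}. Take $q\gg0$, and pass
to the reduction if $\charK k=0$. Then $lm\le q$ and $lN\le q$. Set
\[
\cF_b=(\O/\fb^l)(-q-d)(qbE)\qquad(b\ge0).
\]
If $F$ is the $q$-th power Frobenius, then $F_*\cF_0$ is $(n+3)$-regular by Lemma~\ref{l:base}, and
$F_*\cF_b=(F_*\cF_0)(bE)$. By Lemma~\ref{l:uniform}, the two maps
\begin{equation}\label{eq:zero}
H^d(\cF_0)\to H^d(\cF_a),\qquad H^{d-1}(\cF_{a+3})\to H^{d-1}(\cF_c)
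\end{equation}
are zero. For $b\le c$, let $\cQ_b$ and $\cR_b$ be the image and the kernel of $\cF_b\to\cQ(-q-d)$. Note
that $\cQ_a=0$. We view $\lambda$ as a map $\pi_*\cQ_c\to\omega_P$. It is nonzero on $\pi_*\cQ_{a+2}$, so
by Serre duality on $P$ there is a class $\xi\in H^{d-1}(\cQ_{a+2})$ with nonzero image in $H^{d-1}(\cQ_c)$.

Let $\cR$ be the image of $\cR_{a+2}\to\cR_{a+3}$. The composition $\cF_0\to\cF_a\to\cR$ is an isomorphism
away from $E$. At the generic point of a $d$-dimensional component of $V(\fb)$ inside $E$ we have
$e^q\in\fb^l$, so $\cR$ vanishes there. Thus the cokernel of $\cF_0\to\cR$ has dimension $<d$. As the kernel
has dimension $\le d$, the map $H^d(\cF_0)\to H^d(\cR)$ is onto. By \eqref{eq:zero}, $H^d(\cR)=0$.

The boundary of $\xi$ therefore vanishes in $H^d(\cR_{a+3})$, and the image of $\xi$ in $H^{d-1}(\cQ_{a+3})$
lifts to $H^{d-1}(\cF_{a+3})$. By \eqref{eq:zero} again, $\xi$ maps to zero in $H^{d-1}(\cQ_c)$. This is a
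contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:functional}]
\emph{Step 1: residues.}
Put $h=n-d>0$. Choose general sections $x_0,\dots,x_n$ of $\O(1)$, and set
\[
\pi=(x_0:\dots:x_{d-1}),\qquad y=x_d/x_0,\qquad z_i=x_{d+i}/x_0\quad(1\le i\le h).
\]
Let $H=\{x_0=0\}$. We regard sections of $\O(m)$, on $X$ or on $P$, as rational functions by dividing by
$x_0^m$. Let $L$ be an algebraic closure of $K(P)$. By generality, $\pi$ is finite and generically \'etale
on $(Z_1)_{\rm red}$. Moreover, $(\pi,y)$ is generically injective on $(Z_1)_{\rm red}$ and \'etale on $Z$ at
the generic points of $Z_1$. So the geometric generic fiber of $Z\to P$ consists of finitely many arcs
\[
\gamma\colon\Spec L[[u]]\to X,\qquad\gamma^*y=y_\gamma+u,
\]
with distinct $y_\gamma\in L$. Let $v_\gamma$ be the $u$-adic order, normalized by $v_\gamma(e)=1$. It is
finite on $K(X)^*$, because $\O_Z$ is torsion-free. For $\phi\in K(X)$ put
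\[
\res(\phi)=\sum_\gamma\Res_{u=0}(\gamma^*\phi\,du)\in K(P).
\]
We use the following property, at any codimension one point of $P$:
\begin{equation}\label{eq:res}
\text{if $\phi\in\O(jE+mH)$ at the points of $Z_1$ above it, then $\res(\phi)\in\O_P(m+1)$.}
\end{equation}
Indeed, every $\pi_*\O_{Z_j}$ is free over the local ring of that point. By Tate's description of residues
as traces of commutators \cite{Tat68}, the sum of the residues of $f\,df'$ belongs to this ring whenever $f$
and $f'$ have poles only along $E$. The pole of $y$ along $H$ accounts for the extra $1$.

Let $\Lambda$ be a large integer. Since $d<n$, Lemma~\ref{l:count} gives, for $m_0\gg0$, a nonzero section
$\sigma$ of $\O(m_0)$ vanishing on $Z_{\Lambda m_0}$. Set
\[
\alpha=\lfloor\min_\gamma v_\gamma(\sigma)\rfloor\ge\Lambda m_0,\qquad\mu=\lceil qa/\alpha\rceil,
\]
and let $\gamma_0$ attain the minimum. For $\Lambda\ge2a$ and $q\gg0$,
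\begin{equation}\label{eq:sigma}
v_\gamma(\sigma^\mu)\ge qa\ \text{ for all }\gamma,\qquad v_{\gamma_0}(\sigma^\mu)<q(a+1).
\end{equation}

\emph{Step 2: positive characteristic.}
Take $\lambda(\phi)=\res(\phi\sigma^\mu)$. It factors through $\cQ$ by \eqref{eq:sigma} and the choice of $l$.
By \eqref{eq:res}, it takes values in $\O_P(\mu m_0+1)\subset\O_P(q)$. To see that it is nonzero, extend
scalars to $L$ and take $\phi=e^{-q(a+2)}\chi(y)$. Here $\chi$ is a product of powers of the $y-y_\gamma$,
chosen so that $\phi\sigma^\mu$ has a simple pole on $\gamma_0$ and no pole on the other arcs.

From now on $\charK k=0$ and $q=p$. The functional just used depends on $Z$ to an order proportional to $p$,
so it need not have a reduction modulo $p$. We will build one that can be computed from a fixed
approximation of $Z$.

\emph{Step 3: integration over a cube.}
Let $\partial_i=\partial/\partial z_i$, acting on the finite extension $K(X)$ of $K(P)(y,z)$. Before choosing
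$\Lambda$, fix a nonzero section $\vartheta$ of some $\O(\theta)$ whose divisor $\Sigma$ satisfies
$\partial_i\O_X\subset\O(\Sigma-E-H)$ for all $i$. By the Leibniz rule,
$\partial_i\O(D)\subset\O(D+2\Sigma)$ for every integral combination $D$ of $E$, $H$ and $\Sigma$. Put
\[
s=(\sigma\vartheta)^2,\qquad m_1=2m_0+2\theta,\qquad T_\nu\phi=s^{|\nu|}\partial^\nu\phi/\nu!
\quad(\nu\in\mathbb N^h).
\]
If $\phi$ is a local section of $\O(jE+mH)$, then
\begin{equation}\label{eq:Taylor}
T_\nu\phi\in\O\big(jE+(m+m_1|\nu|)H\big),\qquad v_\gamma(T_\nu\phi)\ge2|\nu|\,v_\gamma(\sigma)-j .
\end{equation}
The series
\[
T_\gamma\phi=\sum_\nu\gamma^*(T_\nu\phi)\,t^\nu\in L[t_1,\dots,t_h]((u))
\]
is the Taylor expansion of $\phi$ at $z=\gamma^*z+(\gamma^*s)t$. In particular, $T_\gamma$ is multiplicative.
For $\phi$ regular at the center of $\gamma$, we have $T_\gamma\phi\equiv\gamma^*\phi$ modulo $\gamma^*\sigma^2$.
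Hence
\begin{equation}\label{eq:T}
\begin{gathered}
T_\gamma e=(1+O(u))\,\gamma^*e,\qquad T_\gamma\sigma=(1+O(u))\,\gamma^*\sigma,\\
v_\gamma(T_\gamma\fb)\ge\alpha,\qquad v_\gamma(T_\gamma\cI_{Z_1})\ge1 .
\end{gathered}
\end{equation}

Let $\beta=\max_\gamma v_\gamma(s)$ and $M=\lfloor p/(2(h+1)\beta)\rfloor\le p/4$. For a form $G$ of degree $M$
in $x_0,\dots,x_n$, to be chosen in Step 4, put $g=\sigma^\mu G$ and
\begin{equation}\label{eq:lambda}
\lambda(\phi)=\sum_\gamma\Res_{u=0}\Big(\gamma^*s^h\int_{[0,1]^h}T_\gamma(\phi g)\,dt\Big)du,
\qquad\phi\in\O(pcE).
\end{equation}
The integral is taken formally, on each coefficient. By \eqref{eq:sigma} and \eqref{eq:T}, $\lambda$ factors
through $\cQ$. By \eqref{eq:Taylor}, only the terms with $|\nu|<pc/2\alpha$ contribute. So \eqref{eq:res}
shows that $\lambda$ takes values in
\[
\O_P\big(\mu m_0+M+(h+\lfloor pc/2\alpha\rfloor)m_1+1\big),
\]
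which lies in $\O_P(p)$ if $\Lambda$ is large in terms of $a$, $c$ and $\theta$.

\emph{Step 4: the choice of $G$.}
Let $\tau=\prod_it_i(1-t_i)$. We claim that there is $j$, independent of $p$, such that for $p\gg0$ and
$r=\lceil pc/j\rceil$ we can choose $G\ne0$ with
\begin{equation}\label{eq:G}
T_\gamma G\in(\tau^r,\gamma^*e^{pc})\subset L[t][[u]]\qquad\text{for all }\gamma .
\end{equation}
The polynomial $\sum_\nu(T_\nu G)t^\nu$ has degree $\le M$, and its coefficients are global sections of
$\O(p(1+m_1))$. Expand it in the basis of $k[t]$ formed by the products $\tau^it^\nu$ in which some entry of
$\nu$ is $\le1$. At most $2hr(M+1)^{h-1}$ basis elements with $i<r$ occur. It suffices that their
coefficients vanish on $Z_{pc}$, and by Lemma~\ref{l:count} each of these requirements imposes $O(p^d)$ linear
conditions. The total is $O(p^n/j)$ for $p\ge j$, with a constant independent of $j$. There are at least
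$M^n/n!$ unknowns, so the claim holds for a large fixed $j$.

\emph{Step 5: moving the arcs.}
Fix an affine open set $X^\circ\subset X\setminus H$ that contains the centers of the arcs and on which $E$ has
an equation $e$. By Greenberg's approximation theorem \cite{Gre66}, a solution in $L[[u]]$ of polynomial
equations over $L[u]$ can be approximated by solutions in algebraic power series. So each $\gamma$ can be
approximated to any order by an arc $\gamma'$ in $X^\circ$ with algebraic coordinates and the same values of
$\pi$ and $y$. Fix close approximations, independent of $p$, such that
\[
\epsilon_i=(\gamma'^*z_i-\gamma^*z_i)/\gamma^*s\qquad\text{and}\qquad\epsilon'=\gamma'^*s/\gamma^*s-1
\]
have $v_\gamma\ge j$. The map $(\pi,y,z)$ is \'etale at the $L((u))$-point $\gamma$, hence injective on a $u$-adic
neighborhood of it. The point $\phi\mapsto(T_\gamma\phi)(\epsilon)$ is close to $\gamma$ and has the same image as
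$\gamma'$. It therefore equals $\gamma'$ if the approximation is close enough. Re-expanding the Taylor series gives
\[
(T_{\gamma'}\phi)(t)=(T_\gamma\phi)\big(\epsilon+(1+\epsilon')t\big).
\]
Thus replacing $\gamma$ with $\gamma'$ in \eqref{eq:lambda} amounts to replacing the unit cube with
$\prod_i[\epsilon_i,1+\epsilon_i+\epsilon']$. The difference is a sum of integrals in which one variable runs
from $0$ or $1$ to a point congruent to it modulo $\gamma^*e^j$. By \eqref{eq:G}, the integrand lies in
$\gamma^*e^{-pc}\cdot(\tau^r,\gamma^*e^{pc})$. Since $rj\ge pc$, the difference has no pole in $u$. Hence
\emph{$\lambda$ is also given by \eqref{eq:lambda} with the arcs $\gamma'$ in place of the arcs $\gamma$}.

\emph{Step 6: reduction modulo $p$.}
By Eisenstein's theorem, the coefficients of an algebraic power series lie in a finitely generated ring. Choose
such a ring $A'\subset L$ for the coordinates of all the $\gamma'$. Include in it the inverses of the differences
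of the $y_\gamma$ and of the leading coefficients of $\gamma'^*e$, $\gamma'^*\sigma$ and $\gamma'^*\vartheta$. Take a
model over $A$ of all the data that do not depend on $p$, including $\fb$.

For $p\gg0$, choose a valuation ring $R$ of $k$ that contains $A$ and has residue characteristic $p$. Its residue
field defines our reduction. Let $R'\subset L$ be the valuation ring of an extension of the associated Gauss
valuation of $K(P)$. Each generator of $A'$ satisfies a polynomial equation over $k[x_1/x_0,\dots,x_{d-1}/x_0]$.
If $A$ contains the nonzero scalars appearing in these equations and their inverses, then $A'\subset R'$. We may
also assume that the image of $Z_1\setminus X^\circ$ contains no fiber of $P_A\to\Spec A$. Then the sections of
$\pi_*\cQ_R$, after base change to $R'$, are represented by elements of $e^{-pc}\O(X_A^\circ)\otimes R'$.

Scale $G$ so that it has coefficients in $R$ and nonzero reduction. The terms that contribute to
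\eqref{eq:lambda} have $|\nu|<pc/2\alpha<p-1$, so neither the Taylor expansion nor the integral introduces a
denominator divisible by $p$. By Step 5, $\lambda$ takes values in $R'$ on $\pi_*\cQ_R$. By Step 3, these values
are also sections of $\O_P(p)$ over $k$. A polynomial that is integral for the Gauss valuation has coefficients in
$R$. So $\lambda$ defines a map $\pi_*\cQ_R\to\O_{P_R}(p)$, which we reduce modulo the maximal ideal of $R$.

\emph{Step 7: nonvanishing.}
On regular functions and modulo $\gamma'^*e^{pc}$, each $T_{\gamma'}$ is a ring homomorphism defined over $R'$.
We compute with its reduction to the residue field of $R'$, and write $T=T_{\gamma_0'}$ and $v=v_{\gamma_0}$.

If $G_\kappa(y)z^\kappa$ is a nonzero term of $G$ of maximal degree in $z$, then the coefficient of $t^\kappa$ in
$TG$ is $s^{|\kappa|}G_\kappa(y)$. Hence $v(TG)\le M\beta$. By \eqref{eq:T}, the leading $u$-coefficient of $Tg$ is a
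nonzero polynomial $\Phi(t)$ of degree $\le M$. Applying \eqref{eq:Cauchy} in each variable, we find $\nu$ with all
$\nu_i\le M$ and
\[
\int_{[0,1]^h}t^\nu\Phi(t)\,dt\ne0 .
\]
Let $w_i\in R'[y,z]$ be $z_i$ minus a long truncation of $\gamma_0'^*z_i$, written as a polynomial in
$y-y_{\gamma_0}$. Then $Tw_i\equiv st_i$. The leading $u$-coefficient of $s^hT(w^\nu g)$ is a nonzero multiple of
$t^\nu\Phi$, and by \eqref{eq:sigma} its order is less than
\[
p(a+1)+(h+1)M\beta+h\beta<p(a+2).
\]
Take $\phi=e^{-p(a+2)}\chi(y)w^\nu$, with $\chi$ chosen as in Step 2, so that $s^hT_{\gamma'}(\phi g)$ has a simple
pole in $u$ for $\gamma=\gamma_0$ and no pole otherwise. Then $\lambda(\phi)\ne0$ in the residue field of $R'$.
This proves the lemma.
\end{proof}

\section{Applications}

In this section $X$ is an $n$-dimensional projective variety and $Y\subset X$ is a closed subscheme.

\begin{corollary}\label{cor:Speiser}
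If $X$ is smooth, then $\cd(X\setminus Y)<n-1$ if and only if $Y$ is $G3$ and meets every prime divisor of $X$.
\end{corollary}

\begin{proof}
By \cite[Theorem~3]{Spe73}, the second condition holds if and only if $Y$ is $G2$ and $\cd(X\setminus Y)<n-1$.
Theorem~\ref{th:G3} shows that $G2$ follows from the inequality.
\end{proof}

\begin{corollary}\label{cor:preimage}
If $f\colon V\to X$ is a morphism of projective varieties with $\dim f(V)\ge\cd(X\setminus Y)+2$, then
$f^{-1}(Y)$ is $G3$ in $V$.
\end{corollary}

\begin{proof}
Since $\cd(f(V)\setminus Y)\le\cd(X\setminus Y)$, Theorem~\ref{th:G3} applies to $f(V)$. Now use
Theorem~\ref{th:HM}.
\end{proof}

The next statement is a Grothendieck--Lefschetz theorem for divisors. The theorem of \cite{dFL} compares $X$
with a smooth $Y$ in characteristic zero. Here $X$ is compared with $\hX$, and both $Y$ and the characteristic
are arbitrary.

\begin{corollary}\label{cor:div}
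If $X$ is smooth and $\cd(X\setminus Y)<n-2$, then completion is a bijection from the effective divisors on $X$
to the effective Cartier divisors on $\hX$. A line bundle on $\hX$ with a nonzero section is the completion of a
line bundle on $X$.
\end{corollary}

\begin{proof}
The associated components of an effective Cartier divisor on $\hX$ have dimension $n-1$. By Theorem~\ref{th:sub},
it is the completion of a closed subscheme of $X$. By faithful flatness, this subscheme is a Cartier divisor near
$Y$, and we take its divisorial part. Uniqueness holds because $X\setminus Y$ contains no complete subvariety of
dimension $n-1$. Finally, $\hX$ is regular and connected, so a nonzero section of a line bundle defines an effective
Cartier divisor.
\end{proof}

We close with two examples on the limits of these results.

\begin{example}\label{eg:sharp}
Let $Y\subset\P^n$ be a linear space of codimension $r$, so that $\cd(\P^n\setminus Y)=r-1$. If $r=n$, then $Y$ is a
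point and is not $G2$. If $0<r<n$, a non-algebraic smooth formal germ of dimension $r$, transverse to $Y$ at a point,
is a closed formal subscheme of the completion along $Y$. So the bounds in Theorems~\ref{A} and~\ref{C} cannot be
improved.
\end{example}

\begin{example}
As in \cite[Section~4]{dFL}, let $Y\cong\P^m\subset\P^n$ be a quadratic Veronese variety over $\mathbb C$, with
$m\ge3$. It is ample \cite[Theorem~7.1]{Ott12}, so $\cd(\P^n\setminus Y)=n-m-1<n-2$. The square root $\O_{\P^m}(1)$ of
$\O(1)|_Y$ extends to the completion, because the sheaf of groups $1+\cI_Y\O_{\hX}$ is uniquely divisible. It does
not extend to $\P^n$. Hence the embedding in an algebraic sheaf in Theorem~\ref{C}, and the existence of a section in
Corollary~\ref{cor:div}, cannot be dispensed with.
\end{example}

\end{document}
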